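\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\Step}[1]{\smallskip\noindent{\bf Step #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DL}{\mathcal{D}_L}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PN}{\mathcal{P}_N}
\def\var{\varepsilon}

\begin{document}

\title[Global stability of spectral methods]
{An elementary proof of the global stability of spectral methods for
the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filbet and Mouhot showed that the periodized Boltzmann equation is
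stable, for all times, under small perturbations which conserve mass but
not positivity, and deduced the stability of Fourier spectral methods.
Hu, Qi and Yang later simplified the part of the proof which concerns
bounded time intervals. We give a short proof of the whole result, large
times included. It needs no study of the sign of the perturbed solution,
no smoothing theorem for the gain operator, and no inequality between
entropy and entropy production. The main point is that one spectral gap
estimate, applied first to $\log f$ and then to $f$, yields relaxation
and uniform regularity together. The proof works for every truncation
radius, and gives a spectrally small error bound which decays
exponentially in time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper returns to the stability theory of spectral methods for the
Boltzmann equation built by Filbet and Mouhot \cite{FM}. Its purpose is
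to prove their general stability theorem, and its application to
spectral methods \cite[Theorems 3.1 and 6.1]{FM}, by elementary means.

The Boltzmann equation governs the velocity distribution of a dilute
gas. Spectral methods, introduced in \cite{PP,PR} and accelerated in
\cite{MP}, make this distribution periodic, truncate the collision
integral and keep finitely many Fourier modes. They are very accurate,
but the numerical solution may change sign. Conservation of mass then no
longer controls its $L^1$ norm, on which the usual estimates rest.
Filters can restore positivity \cite{PRstab}, at the price of the
accuracy.

The proof in \cite{FM} overcomes this difficulty with three tools. On
bounded time intervals, the perturbed solution is shown to become
positive again after each short time step. For large times, uniform
Sobolev bounds on the unperturbed solution are derived from Lions'
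smoothing theorem \cite{Lions} and the regularity theory of \cite{MV}.
These bounds are then fed into an entropy--entropy production
inequality, obtained by the heat semigroup method of \cite{Vi}. Hu, Qi
and Yang \cite{HQY} replaced the first tool by an $L^2$ estimate of the
negative part, also iterated over short time steps; their result is
restricted to bounded time intervals. So are the recent error estimates
of Gui, He and Liu \cite{GHL} for a modified scheme. For the global
statement we know of no argument other than that of \cite{FM}, on which
the later works \cite{PRey1,PRey2} rely.

We use none of these three tools, and proceed as follows:
\begin{itemize}
\item on a bounded time interval, we control the perturbed solution by
  its distance to the unperturbed solution $f$, using Gronwall's lemma
  alone;
\item we bound $f$ from below, using only its mass and its entropy;
\item we observe that the entropy production then dominates the
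  Dirichlet form of the linearized operator at $\log f$, so that $f$ is
  close to equilibrium in $L^1$ on time average;
\item we insert this weak information in the energy estimate around the
  equilibrium. This gives exponential decay in $H^k$, so that uniform
  regularity is a consequence of relaxation and need not be proved
  beforehand.
\end{itemize}

Several ideas are borrowed. The first point is a classical device of
numerical analysis, see for instance Strang \cite{St}. The lower bound
follows the scheme of Carleman \cite{Ca} and of Pulvirenti and Wennberg
\cite{PW}: an iterated gain term creates a ball of positivity, which
collisions then enlarge. The fact that, under a lower bound, the entropy
production controls the distance from $\log f$ to the collision
invariants goes back to Desvillettes \cite{De}. From \cite{FM} we keep
the diagonalization of the linearized operator and the final trapping of
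the perturbed solution near the equilibrium. Everything we use about the
collision operator is proved below.

The simpler proof also gives more. The conditions $R\ge\sqrt2\,L$ and
$B\ge b_0|v-v_\star|^\gamma$, required by the entropy estimates of
\cite{FM}, disappear. This matters in practice, since the usual
dealiasing rule leads to $R\le L$ (see \cite{HQY}). Moreover the $L^2$
error of the spectral method is bounded by $CN^{-k}e^{-\kappa t}$, where
$\kappa$ is the spectral gap of the linearized equation.

The paper is organized as follows. Section~\ref{sec2} describes the
collision operator and its truncations, and Section~\ref{sec3} states
the general theorem. Bounded time intervals are treated in
Section~\ref{sec4} and large times in Section~\ref{sec5}.
Section~\ref{sec6} deals with spectral methods.

\section{The periodized Boltzmann equation}\label{sec2}

\subsection{The collision operator and its two truncations}
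In dimension $d\ge2$ the collision operator is
\[
\int_{\R^d}\int_{\Sp^{d-1}} B\,
\big(f(v')f(v'_\star)-f(v)f(v_\star)\big)\,d\sigma\,dv_\star,
\quad
v',\,v'_\star=\frac{v+v_\star}2\pm\frac{|v-v_\star|}2\,\sigma .
\]
We take $B=|v-v_\star|^\gamma\,b(\cos\theta)$, where $\theta$ is the
angle between $\sigma$ and $v-v_\star$. We assume that $\gamma\ge0$,
that $b\ge0$ is continuous on $(-1,1)$, and that
\[
0<\int_0^\pi b(\cos\theta)\sin^{d-2}\theta\,d\theta<\infty .
\]

The vectors $y=v'-v$ and $z=v'_\star-v$ are orthogonal, and
$v_\star=v+y+z$. Exchanging them does not affect $f(v')f(v'_\star)$, so
we may call $y$ the shorter one. Collisions are then parametrized by the
manifold
\[
\MM=\{(y,z)\in\R^d\times\R^d:\ y\cdot z=0,\ 0<|y|<|z|\}.
\]
Write $y=r\sin\frac\theta2\,\omega$ and $z=r\cos\frac\theta2\,\omega'$,
with $r=|y+z|$, $\theta\in(0,\pi/2)$ and $(\omega,\omega')$ an
orthonormal pair. The measure $B\,d\sigma\,dv_\star$ becomes
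\begin{equation}\label{mu}
d\mu_\infty=r^{d-1+\gamma}\,\beta(\theta)\,dr\,d\theta\,
d\Omega(\omega,\omega'),
\end{equation}
where $\Omega$ is the $O(d)$-invariant probability on orthonormal pairs,
and
\[
\beta(\theta)=|\Sp^{d-1}|\,|\Sp^{d-2}|\,
\big(b(\cos\theta)+b(-\cos\theta)\big)\sin^{d-2}\theta
\]
is continuous, integrable and not identically zero.

Fix any $R,L>0$. Let $\mu$ be the restriction of $\mu_\infty$ either to
$\{|y+z|\le R\}$ (classical spectral method) or to $\{|y|,|z|\le R\}$
(fast spectral method). In both cases $\mu$ is finite and coincides with
$\mu_\infty$ on $\{r\le R\}$. For functions on the torus
$\DL=\R^d/(2L\Z)^d$, which we identify with periodic functions on
$\R^d$, we set
\begin{align*}
Q^+(g,h)(v)&=\int g(v+z)\,h(v+y)\,d\mu,\\
Q(g,h)(v)&=Q^+(g,h)(v)-h(v)\int g(v+y+z)\,d\mu .
\end{align*}
Then $Q(f,f)$ is the truncated operator denoted by $Q^R(f,f)$ in
\cite{FM}.

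The measure $dv$ on $\DL$ is normalized to have mass one, so that
$\|g\|_{L^1}\le\|g\|_{L^2}$, and we write $\bar g=\int g\,dv$. For
$n\in\Z^d$ and real $s\ge0$ we put
\[
e_n(v)=e^{i\pi n\cdot v/L},\qquad \hat g_n=\int g\,e_{-n}\,dv,\qquad
\|g\|_{H^s}^2=\sum_n(1+|n|^2)^s|\hat g_n|^2 .
\]
We denote by $\PN$ the orthogonal projection on the space $\PP_N$
spanned by the $e_n$ with $\max_j|n_j|\le N$. A real number $k>d/2$ is
fixed throughout, so that functions in $H^k$ are continuous. All
constants may depend on $d$, $B$, $R$, $L$ and the Sobolev indices.

\subsection{Marginals and symmetries}
By \eqref{mu}, the images of $\mu$ under $y$, $z$ and $y\pm z$ are
absolutely continuous and compactly supported. Those under $y\pm z$ have
bounded densities. So has the one under $z$, because
$\cos\frac\theta2\ge1/\sqrt2$. Hence there is $\Lambda>0$ such that, for
all periodic $g$ and all $v$,
\begin{equation}\label{marg}
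\int|g(v+y\pm z)|\,d\mu\le\Lambda\|g\|_{L^1},\qquad
\int|g(v\pm z)|\,d\mu\le\Lambda\|g\|_{L^1}.
\end{equation}

Next, $\mu$ is invariant under $y\mapsto-y$ and under $z\mapsto-z$.
Therefore $dv\,d\mu$ is invariant under $(v,y,z)\mapsto(v+y,-y,z)$ and
$(v,y,z)\mapsto(v+z,y,-z)$. With the notation
\[
\square u=u(v+y)+u(v+z)-u(v)-u(v+y+z),
\]
these changes of variables give the usual weak forms
\begin{align}
\int Q(g,h)\,u\,dv&=\iint g(v+y+z)\,h(v)\,
\big(u(v+y)-u(v)\big)\,d\mu\,dv,\label{weak1}\\
\int Q(f,f)\,u\,dv&=-\frac14\iint(f'f'_\star-ff_\star)\,\square u\;
d\mu\,dv,\label{weak2}
\end{align}
where $f'f'_\star=f(v+y)f(v+z)$ and $ff_\star=f(v)f(v+y+z)$. In
particular $Q(g,h)$ has mean zero.

\section{Statement of the general stability result}\label{sec3}

We compare the periodized equation
\begin{equation}\label{unpert}
\partial_tf=Q(f,f),\qquad f(0)=f_0,
\end{equation}
with its perturbations
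\begin{equation}\label{pert}
\partial_tf_\var=Q(f_\var,f_\var)+P_\var(f_\var),\qquad
f_\var(0)=f_{0,\var}.
\end{equation}
A solution is a continuous curve in $H^k$ which satisfies the equation
in integral form. The initial data are such that
\begin{gather}
f_0\ge0,\qquad \bar f_0=m>0,\qquad\|f_0\|_{H^k}\le M,\label{data}\\
\bar f_{0,\var}=m,\qquad\|f_{0,\var}-f_0\|_{H^k}\le\psi(\var)
\xrightarrow[\var\to0]{}0.\label{data2}
\end{gather}
The maps $P_\var:H^k\to H^k$ are smooth balanced perturbations, in the
following sense:
\begin{itemize}
\item[(P0)] each $P_\var$ is Lipschitz on bounded subsets of $H^k$,
  either for the distance of $H^k$ or for that of $L^1$, with constants
  which may depend on $\var$;
\item[(P1)] $\int P_\var(g)\,dv=0$;
\item[(P2)] $\|P_\var(g)\|_{H^k}\le C_P\|g\|_{L^2}\|g\|_{H^k}$;
\item[(P3)] $\|P_\var(g)\|_{L^2}\le\varphi(\var,M')$ if
  $\|g\|_{H^k}\le M'$, where $\varphi(\var,M')\to0$ as $\var\to0$ for
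  each $M'$.
\end{itemize}
As in \cite{FM}, the general result also supposes that the constant $m$
is a locally stable equilibrium, with a stability domain independent of
$\var$. When this domain is measured in $H^s$, the assumption reads:
\begin{itemize}
\item[(S$_s$)] for each $\delta>0$ there is $\eta\in(0,\delta]$,
  independent of $\var$, such that a solution of the perturbed equation
  which has mean $m$ and starts within $\eta$ of $m$ in $H^s$ remains
  within $\delta$ of $m$ in $H^s$ as long as it exists, and tends to $m$
  in $H^k$ if it is global.
\end{itemize}
No such assumption is made for spectral methods, in
Theorem~\ref{th:spec}.

\begin{theorem}\label{th:main}
Assume \eqref{data}, \eqref{data2}, {\rm(P0)--(P3)}, and {\rm(S$_s$)}
for some $s\in(d/2,k)$. There are $\var_0>0$ and $T_0\ge0$, which depend
on $f_0$ only through $m$ and $M$, such that for $\var\in(0,\var_0)$:
\begin{itemize}
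\item[$(i)$] problem \eqref{pert} has a unique global solution $f_\var$;
\item[$(ii)$] $\sup_{t\ge0}\|f_\var(t)\|_{H^k}$ is finite, and
  $\sup_{t\ge0}\|f_\var(t)\|_{H^s}$ is bounded independently of $\var$;
\item[$(iii)$] the negative part satisfies
  $\sup_{t\ge0}\|f_\var^-(t)\|_{L^\infty}\to0$ as $\var\to0$;
\item[$(iv)$] as $\var\to0$, $f_\var$ tends to the solution $f$ of
  \eqref{unpert} in $H^p$ for every $p<k$, uniformly on bounded time
  intervals, and uniformly on $[0,\infty)$ if $p\le s$;
\item[$(v)$] $f_\var(t)\to m$ in $H^k$ as $t\to\infty$, and
  $f_\var(t,v)\ge m/2$ for all $v$ and $t\ge T_0$.
\end{itemize}
The value $s=k$ is also allowed, with $\var_0$ depending on $f_0$, if
\begin{itemize}
\item[\rm(P4)] the $P_\var$ are $H^k$-Lipschitz on bounded sets
  uniformly in $\var$, and $P_\var(g)\to0$ in $H^k$ for each smooth $g$.
\end{itemize}
\end{theorem}

\Remarks

1. This is \cite[Theorem 3.1]{FM}, with its hypotheses written in the
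form in which they are used there. Condition (P0) is implicit in the
appeal of \cite{FM} to the Cauchy--Lipschitz theorem. Condition (P2) is
weaker than its counterpart, which has $\|g\|_{L^1}$ in place of
$\|g\|_{L^2}$. Condition (P3) is the $L^2$ case of the smallness
assumption, which is applied in \cite{FM} to functions bounded in $H^k$.

2. The statement in \cite{FM} attaches the stability assumption to
\eqref{unpert}, whereas the introduction and the proof of that paper
attach it to \eqref{pert}. The latter is needed. For instance
$P(g)=(\PN-I)Q(g,g)$ freezes the modes outside $\PP_N$, so that $(v)$
fails if the perturbed datum is not in $\PP_N$.

3. In \cite[Section 5.3]{FM} a solution is placed in the domain of
attraction as soon as it is close to $m$ in $H^p$, $p<k$; this is
(S$_p$). If the domain is measured in $H^k$ instead, the last assertion
of the theorem applies. Here (P4) follows from the hypotheses of
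\cite{FM} whenever $P_\var$ is quadratic, by polarization. Finally, if
(S$_s$) is weakened to require convergence in $H^s$ only, our proof
applies unchanged, with $H^s$ in place of $H^k$ in $(ii)$ and $(v)$.

4. No compactness argument is applied to the solutions. The constants
can be computed from the quantities in the hypotheses and from the
numbers $\Lambda$, $\lambda$, $c_0$, $c_1$ of \eqref{marg},
Lemma~\ref{lem:gap} and Lemma~\ref{lem:geom}, which depend only on the
operator.

\section{Stability on bounded time intervals}\label{sec4}

\subsection{Preliminary estimates}
We begin with two bilinear bounds. The first is classical \cite{MV,HQY}.
The second is a simple instance of the Fourier computation of \cite{BD}.

\begin{lemma}\label{lem:bil}
For $g,h\in H^k$, $p\in\{1,2\}$ and $0\le s\le k$,
\begin{align}
\|Q(g,h)\|_{L^p}&\le2\Lambda\|g\|_{L^1}\|h\|_{L^p},\label{L2}\\
\|Q(g,h)\|_{H^s}&\le C_s\big(\|g\|_{H^s}\|h\|_{L^2}
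+\|g\|_{L^2}\|h\|_{H^s}\big).\label{tame}
\end{align}
\end{lemma}

\begin{proof}
The case $p=1$ follows from \eqref{weak1} and \eqref{marg}. For $p=2$
the loss term is bounded by \eqref{marg}. For the gain term, the
Cauchy--Schwarz inequality in $d\mu$ and \eqref{marg} give
\begin{align*}
\int Q^+(g,h)\,u\,dv&=\int g(v)\int h(v+y-z)\,u(v-z)\,d\mu\,dv\\
&\le\Lambda\|g\|_{L^1}\|h\|_{L^2}\|u\|_{L^2}.
\end{align*}
By \eqref{weak1}, the $n$-th Fourier coefficient of $Q(g,h)$ is
$\int(e_{-n}(y)-1)F_n(y+z)\,d\mu$, where
\[
F_n(q)=\int g(v+q)\,h(v)\,e_{-n}(v)\,dv
=\sum_l\hat g_l\,\hat h_{n-l}\,e_l(q).
\]
By \eqref{marg}, its squared modulus is at most
\[
4\Lambda^2\|F_n\|_{L^2}^2
=4\Lambda^2\sum_l|\hat g_l|^2|\hat h_{n-l}|^2 .
\]
We multiply by $(1+|n|^2)^s\le C(1+|l|^2)^s+C(1+|n-l|^2)^s$ and sum over
$n$ to get \eqref{tame}.
\end{proof}

Closed balls of $H^k$ are complete for both distances in (P0). Thus
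Picard iteration gives unique maximal solutions of \eqref{unpert} and
\eqref{pert}, which are global unless their $H^k$ norm blows up. Their
mean is constant. The solution of \eqref{unpert} is $C^1$ in time with
values in $H^k$, and depends continuously on $f_0$.

We now turn to the linearized operator
\[
\LL h=Q(h,1)+Q(1,h)=\int\square h\,d\mu,
\]
which we diagonalize as in \cite[Section 6]{FM}.

\begin{lemma}\label{lem:gap}
We have $\LL e_n=-\lambda_ne_n$, with $\lambda_0=0$ and
$\lambda:=\inf_{n\ne0}\lambda_n>0$. Moreover, for real $u\in L^2$,
\begin{equation}\label{gap}
\frac14\iint(\square u)^2\,d\mu\,dv\ge\lambda\|u-\bar u\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\square e_n=-(1-e_n(y))(1-e_n(z))\,e_n(v)$. Averaging over the
signs of $y$ and $z$, we find
\[
\lambda_n=\int(1-e_n(y))(1-e_n(z))\,d\mu
=\frac14\int|1-e_n(y)|^2\,|1-e_n(z)|^2\,d\mu .
\]
The images of $\mu$ under $y$, $z$ and $y+z$ are absolutely continuous.
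So the second expression is positive for $n\ne0$, and the first tends to
$\mu(\MM)>0$ as $|n|\to\infty$ by the Riemann--Lebesgue lemma. Hence
$\lambda>0$. By Parseval's identity the left side of \eqref{gap} equals
$\sum_n\lambda_n|\hat u_n|^2$.
\end{proof}

From now on $\kappa=m\lambda$. If $f$ solves \eqref{unpert}, then
$h=f-m$ solves
\begin{equation}\label{eqh}
\partial_th=m\LL h+\Pi\,Q(h,h),\qquad\bar h=0,
\end{equation}
with $\Pi=I$. The spectral method will lead to $\Pi=\PN$. The next lemma
requires no smallness of $h$.

\begin{lemma}\label{lem:energy}
Let $h$ solve \eqref{eqh} with $\Pi=I$ or $\Pi=\PN$, and let
$0\le s\le k$. Then
\begin{align}
\|h(t)\|_{L^2}&\le\|h(0)\|_{L^2}\,
\exp\Big(-\kappa t+2\Lambda\int_0^t\|h\|_{L^1}\,d\tau\Big),\label{E0}\\
\|h(t)\|_{H^s}&\le\|h(0)\|_{H^s}\,
\exp\Big(-\kappa t+2C_s\int_0^t\|h\|_{L^2}\,d\tau\Big).\label{Ek}
\end{align}
\end{lemma}

\begin{proof}
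Lemma~\ref{lem:gap} gives
\[
\frac12\frac d{dt}\|h\|_{H^s}^2\le-\kappa\|h\|_{H^s}^2
+\|Q(h,h)\|_{H^s}\|h\|_{H^s}.
\]
We insert \eqref{L2} (with $s=0$) or \eqref{tame}, and apply Gronwall's
lemma.
\end{proof}

\subsection{Existence and convergence on a bounded time interval}

\begin{lemma}\label{lem:global}
Under \eqref{data}, the solution $f$ of \eqref{unpert} is global and
non-negative, and it is positive if $f_0$ is. Its $H^k$ norm is bounded
on $[0,T]$ in terms of $m$, $M$ and $T$, and
\begin{equation}\label{super}
\partial_tf+\Lambda mf\ge Q^+(f,f)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{marg}, inequality \eqref{super} holds as long as $f\ge0$, and
it implies $f(t)\ge e^{-\Lambda mt}f_0$. So if $f_0>0$, there is no
first time at which $f$ vanishes somewhere. A general $f_0$ is the limit
of the positive data $(1-\delta)f_0+\delta m$, which satisfy
\eqref{data}. Hence $f\ge0$ by continuous dependence. It follows that
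$\|f-m\|_{L^1}\le2m$, and \eqref{E0} followed by \eqref{Ek} bounds the
$H^k$ norm on bounded intervals.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume \eqref{data}, \eqref{data2} and {\rm(P0)--(P3)}, and let $T\ge0$.
For $\var$ small enough, $f_\var$ exists on $[0,T]$, and for $0\le p<k$
\[
\sup_{[0,T]}\|f_\var-f\|_{H^p}\xrightarrow[\var\to0]{}0 .
\]
The threshold for $\var$ and the rate depend on $f_0$ only through $m$
and $M$. Under {\rm(P4)} the convergence also holds for $p=k$, at a rate
depending on $f_0$.
\end{proposition}

\begin{proof}
Let $\psi(\var)\le1/2$ and $w=f_\var-f$. Consider the largest interval
in $[0,T]$, starting at $0$, on which $f_\var$ exists and
$\|w\|_{L^2}\le1$. There $\|f_\var\|_{L^2}\le\|f\|_{L^2}+1$. So
\eqref{tame}, (P2) and Gronwall's lemma give $\|f_\var\|_{H^k}\le M'$,
with $M'$ independent of $\var$. Since
\begin{equation}\label{eqw}
\partial_tw=Q(w,f_\var)+Q(f,w)+P_\var(f_\var),
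\end{equation}
estimate \eqref{L2}, (P3) and Gronwall's lemma give, on the same
interval,
\[
\|w(t)\|_{L^2}\le\big(\psi(\var)+T\varphi(\var,M')\big)\,e^{CT},
\qquad C=C(m,M,T).
\]
For small $\var$ the right side is at most $1/2$. Then $f_\var$ cannot
blow up and $\|w\|_{L^2}$ cannot reach $1$, so the interval is all of
$[0,T]$. The convergence follows from
$\|w\|_{H^p}\le\|w\|_{L^2}^{1-p/k}\|w\|_{H^k}^{p/k}$.

Under (P4) we have
$\|P_\var(f_\var)\|_{H^k}\le C\|w\|_{H^k}+\|P_\var(f)\|_{H^k}$. Then
\eqref{eqw} and \eqref{tame} give
\[
\|w(t)\|_{H^k}\le\Big(\psi(\var)
+\int_0^T\|P_\var(f)\|_{H^k}\,d\tau\Big)e^{CT}.
\]
By density $P_\var(g)\to0$ in $H^k$ for every $g\in H^k$. So the
integral tends to zero, by (P2) and dominated convergence.
\end{proof}

\section{Large time behavior and global stability}\label{sec5}

The core of this section is the following result on the unperturbed
equation.

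\begin{proposition}\label{prop:decay}
Under \eqref{data}, there is $C_*=C_*(m,M)\ge1$ such that the solution
of \eqref{unpert} satisfies
\[
\|f(t)-m\|_{H^k}\le C_*\,e^{-\kappa t},\qquad t\ge0 .
\]
\end{proposition}

\subsection{A lower bound depending only on mass and entropy}
In this subsection $B(x,\rho)$ is an open ball of $\R^d$, and integrals
over balls refer to the usual Lebesgue measure.

\begin{lemma}\label{lem:geom}
There are $c_0>0$ and $c_1\in(0,1/2)$ such that the following holds for
every continuous periodic $g\ge0$.
\begin{itemize}
\item[$(a)$] If $0<\ell=|v_1-v_2|\le R/2$, then on some ball of radius
$c_1\ell$
\[
Q^+\big(g,Q^+(g,g)\big)\ge c_0\,\ell^{2\gamma-d}
\Big(\int_{B(v_1,c_1\ell)}g\Big)^2\int_{B(v_2,c_1\ell)}g .
\]
\item[$(b)$] If $g\ge1$ on $B(x,\rho)$ with $0<\rho\le R/2$, then
$Q^+(g,g)(v)\ge c_0\,\rho^{d+\gamma}$ whenever
$\rho\le|v-x|\le(1+c_1)\rho$.
\end{itemize}
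\end{lemma}

\begin{proof}
Both assertions persist when $c_0$ and $c_1$ are decreased, so we may
prove them separately.

$(a)$ The left side, at $v$, is the integral of
$g(v+\xi_1)g(v+\xi_2)g(v+\xi_3)$ against the image of $\mu\otimes\mu$
under the map
\[
\Psi:\MM\times\MM\to\R^{3d},\qquad\Psi(y,z,y',z')=(z,\ y+y',\ y+z').
\]
Choose $(y,z)\in\MM$ with $\beta(\theta)>0$. Put $y'=z-y$, and choose
$z'\perp y'$ with $|y'|/|z'|=|y|/|z|$, so that $(y',z')\in\MM$ has the
same angle $\theta$. The vectors $y'\pm z'$ are linearly independent.
Changing the sign of $z'$ if necessary, we may thus assume that $y'+z'$
is not parallel to $z$. After a dilation, $|y'+z'|=1$. Then
$|y+z|=|y'|<1$, and the value of $\Psi$ at our point has the form
$(a_1,a_1,a_2)$, with $|a_2-a_1|=|z'-y'|=1$.

At this point $\Psi$ is a submersion. Indeed the vector
$(w,\xi_1,\xi_2-w,\xi_3-w)$ is mapped to $(\xi_1,\xi_2,\xi_3)$, and it
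is tangent to $\MM\times\MM$ if
\[
w\cdot z=-\xi_1\cdot y,\qquad
w\cdot(y'+z')=\xi_2\cdot z'+\xi_3\cdot y' .
\]
This system has a solution $w$, because $z$ and $y'+z'$ are independent.

So $\Psi$ is a projection in suitable local coordinates, in which
$\mu_\infty\otimes\mu_\infty$ has a continuous positive density. Hence,
for some $c_0$ and $c_1$, the image of the restriction of
$\mu_\infty\otimes\mu_\infty$ to $\{|y+z|\le2,\ |y'+z'|\le2\}$ is at
least $c_0$ times Lebesgue measure on
$B(a_1,2c_1)^2\times B(a_2,2c_1)$.

Now choose $x\in\R^d$ and $U\in O(d)$ with $x+\ell\,Ua_i=v_i$ for
$i=1,2$. The measure $\mu_\infty$ is $O(d)$-invariant and homogeneous of
degree $d+\gamma$, and it equals $\mu$ on $\{r\le2\ell\}$. So the image
of $\mu\otimes\mu$ is at least $c_0\,\ell^{2(d+\gamma)-3d}$ times
Lebesgue measure on $B(v_1-x,2c_1\ell)^2\times B(v_2-x,2c_1\ell)$. This
proves $(a)$ on the ball $B(x,c_1\ell)$.

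$(b)$ Fix $\theta_0\in(0,\pi/2)$ with $\int_{\theta_0}^{\pi/2}\beta>0$,
and $c_1\in(0,1/2)$ with $c_1+(1+2c_1)\cos\frac{\theta_0}2<1$. We keep
only the collisions for which $\theta\ge\theta_0$ and
$v_\star=v+y+z\in B(x,c_1\rho)$. They satisfy
$\rho/2\le r\le(1+2c_1)\rho\le R$, so by \eqref{mu} their measure is at
least $c_0\,\rho^{d+\gamma}$ for some $c_0>0$. They also satisfy
$|y|\le|z|\le(1+2c_1)\rho\cos\frac{\theta_0}2$. Thus $v+y=v_\star-z$ and
$v+z=v_\star-y$ both lie in $B(x,\rho)$, where $g\ge1$.
\end{proof}

We write $\log^+=\max(\log,0)$, and we shall use twice that, for $g\ge0$
and $A>1$,
\begin{equation}\label{ui}
\int_{\{g>A\}}g\,dv\le\frac1{\log A}\int g\log^+g\,dv .
\end{equation}

\begin{lemma}\label{lem:low}
For each $K>0$ there are $\alpha>0$ and $J>0$ with the following
property. If $0\le f_0\in H^k$, $\bar f_0=1$ and
$\int f_0\log^+f_0\,dv\le K$, then the solution of \eqref{unpert}
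satisfies $f(J,v)\ge\alpha$ for all $v$.
\end{lemma}

\begin{proof}
By \eqref{super}, $f(t+\tau)\ge e^{-\Lambda\tau}f(t)$ for $\tau\ge0$.
Inserting this in the gain term and integrating \eqref{super} over a
unit of time, we get
\begin{equation}\label{step}
f(t+1)\ge e^{-2\Lambda}\big[f(t)+Q^+(f(t),f(t))\big].
\end{equation}

\Step1 We find two separated balls which carry mass. Put
\[
\zeta=\tfrac14e^{-4K},\qquad\ell_0=\zeta R/8,\qquad\rho=c_1\ell_0,
\]
and let $g(v)$ be the average of $f_0$ over $B(v,\rho)$. Then
$\bar g=1$, and $\int g\log^+g\,dv\le K$ by Jensen's inequality. Let
$S=\{g\ge1/2\}$ and let $|S|$ be its measure in $\DL$. Inequality
\eqref{ui} with $A=e^{4K}$ gives $1\le\frac12+A|S|+\frac14$, that is
$|S|\ge\zeta$.

Averaging over the centers, we find a ball of radius $R/4$ in $\R^d$ of
which the periodic set $S$ fills a proportion at least $\zeta$. A ball
of radius $\ell_0$ fills at most the proportion $(\zeta/2)^d<\zeta$ of
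it. So there are $v_1,v_2\in S$ with $\ell_0\le|v_1-v_2|\le R/2$.

\Step2 We create a ball of positivity. Using \eqref{step} twice,
\[
f(2)\ge e^{-6\Lambda}\,Q^+\big(f_0,Q^+(f_0,f_0)\big).
\]
We apply Lemma~\ref{lem:geom}$(a)$ to $v_1$ and $v_2$. Since
$\int_{B(v_i,\rho)}f_0\ge\frac12|B(0,\rho)|$, we obtain
$f(2)\ge\alpha_0$ on some ball $B(x,\rho)$, with $\alpha_0>0$ depending
only on $K$.

\Step3 We enlarge this ball. Suppose that $f(2+j)\ge\alpha_j$ on
$B(x,\rho+jc_1\rho)$. We apply Lemma~\ref{lem:geom}$(b)$ to all the
balls of radius $\rho$ contained in it. With \eqref{step} this gives
\[
f(3+j)\ge\alpha_{j+1}:=e^{-2\Lambda}
\min\big(\alpha_j,\ c_0\,\rho^{d+\gamma}\alpha_j^2\big)
\quad\text{on }B\big(x,\rho+(j+1)c_1\rho\big).
\]
For $j=\lceil\sqrt d\,L/(c_1\rho)\rceil$ the ball covers the torus. We
take $J=2+j$ and $\alpha=\alpha_j$.
\end{proof}

\subsection{Relaxation to equilibrium}

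\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Replacing $f(t)$ by $f(t/m)/m$ and $M$ by $M/m$, we may assume that
$m=1$, so that $\kappa=\lambda$. By the approximation used in
Lemma~\ref{lem:global}, we may also assume that $f_0>0$. Then $f>0$, and
we put $u=\log f$ and $h=f-1$.

\Step1 We apply the spectral gap to $u$. The functional
$H(f)=\int f\log f\,dv$ is non-negative by Jensen's inequality. By
\eqref{weak2},
\[
-\frac d{dt}H(f)=\frac14\iint(f'f'_\star-ff_\star)\,
\log\frac{f'f'_\star}{ff_\star}\,d\mu\,dv\ge0 .
\]
Since $-1\le X\log X\le X^2-X$ for $X>0$, we have at all times
\[
\int f\log^+f\,dv\le H(f_0)+1\le K:=M^2 .
\]
Lemma~\ref{lem:low}, applied from each initial time, gives
$f(t)\ge\alpha$ for all $t\ge J$. Now
$(X-Y)\log\frac XY\ge\min(X,Y)\big(\log\frac XY\big)^2$ for $X,Y>0$, and
the logarithm in the integral is $\square u$. So \eqref{gap} yields
\[
-\frac d{dt}H(f)\ge\frac{\alpha^2}4\iint(\square u)^2\,d\mu\,dv
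\ge\alpha^2\lambda\,\|u-\bar u\|_{L^2}^2,\qquad t\ge J,
\]
and therefore
\begin{equation}\label{var}
\int_J^\infty\|u-\bar u\|_{L^2}^2\,dt\le\frac K{\alpha^2\lambda}.
\end{equation}

\Step2 We deduce that $h$ is small in $L^1$ on time average. Let
$A=e^{8\Lambda K/\lambda}$. By Jensen's inequality $\bar u\le0$. Where
$1<f\le A$ we thus have $f-1\le f\log f\le A(u-\bar u)$. Using
$\bar h=0$ and \eqref{ui}, we get
\[
\|h\|_{L^1}=2\int_{\{f>1\}}(f-1)\,dv
\le2A\,\|u-\bar u\|_{L^2}+\frac\lambda{4\Lambda}.
\]
We use this after time $J$, and $\|h\|_{L^1}\le2$ before. By \eqref{var}
and the Cauchy--Schwarz inequality,
\[
2\Lambda\int_0^t\|h\|_{L^1}\,d\tau\le\frac{\lambda t}2+C(1+\sqrt t\,),
\qquad t\ge0,
\]
where $C$ depends only on $M$.

\Step3 We apply the spectral gap to $h$. Estimate \eqref{E0} becomes
\[
\|h(t)\|_{L^2}\le M\exp\Big(-\frac{\lambda t}2+C(1+\sqrt t\,)\Big).
\]
So $\int_0^\infty\|h\|_{L^2}\,dt$ is bounded in terms of $M$, and
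\eqref{Ek} with $s=k$ concludes the proof.
\end{proof}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $s>d/2$, we can fix $\delta\in(0,1)$ so small that
$\|g\|_{H^s}\le\delta$ implies $\|g\|_{L^\infty}\le m/2$. Let $\eta$ be
given by (S$_s$), and set
\[
T_0=\kappa^{-1}\log(2C_*/\eta).
\]
By Proposition~\ref{prop:decay}, $\|f(t)-m\|_{H^s}\le\eta/2$ for
$t\ge T_0$. By Proposition~\ref{prop:finite} there is $\var_0$ such
that, for $\var<\var_0$, the solution $f_\var$ exists on $[0,T_0]$ and
satisfies $\|f_\var-f\|_{H^s}\le\eta/2$ there. In particular
$\|f_\var(T_0)-m\|_{H^s}\le\eta$.

As $f_\var$ has mean $m$, (S$_s$) gives $\|f_\var(t)-m\|_{H^s}\le\delta$
for $t\ge T_0$, as long as $f_\var$ exists. Its $L^2$ norm is thus
bounded, and \eqref{tame}, (P2) and Gronwall's lemma exclude a blow-up
in $H^k$. This proves $(i)$. Assertion $(v)$ follows from (S$_s$) and
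the choice of $\delta$. Assertion $(ii)$ follows from $(v)$ and the
$H^s$ bounds just obtained.

For $t\ge T_0$ we have $\|f_\var-f\|_{H^s}\le2\delta$. With
Proposition~\ref{prop:finite} this gives
\[
\limsup_{\var\to0}\ \sup_{t\ge0}\|f_\var(t)-f(t)\|_{H^s}\le2\delta .
\]
The argument applies to arbitrarily small $\delta$, so the left side
vanishes. Together with Proposition~\ref{prop:finite} this proves
$(iv)$. Finally $f\ge0$ implies $f_\var^-\le|f_\var-f|$, and $(iii)$
follows from the embedding $H^s\subset L^\infty$.
\end{proof}

\section{Application to the classical and fast spectral methods}
\label{sec6}

For either truncation, the spectral method is the system of ordinary
differential equations in $\PP_N$
\begin{equation}\label{spec}
\partial_tf_N=\PN Q(f_N,f_N),\qquad f_N(0)=\PN f_0 .
\end{equation}
The next theorem contains \cite[Theorem 6.1]{FM}. We derive it directly
from Proposition~\ref{prop:decay}, because here the argument of
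Proposition~\ref{prop:finite} can be run on the whole half-line at once.

\begin{theorem}\label{th:spec}
Let $f_0$ satisfy \eqref{data} and let $f$ solve \eqref{unpert}. There
are $N_0$, $C$ and $T_1$, which depend on $f_0$ only through $m$ and
$M$, such that for $N\ge N_0$:
\begin{itemize}
\item[$(i)$] problem \eqref{spec} has a unique global solution $f_N$;
\item[$(ii)$] $\|f_N(t)\|_{H^k}\le C$ for all $t\ge0$;
\item[$(iii)$] $f_N(t,v)\ge m/2$ for all $v$ and $t\ge T_1$, and
  $\sup_{t\ge0}\|f_N^-(t)\|_{L^\infty}\to0$ as $N\to\infty$;
\item[$(iv)$] $\|f_N(t)-f(t)\|_{H^p}\le C\,N^{p-k}\,e^{-\kappa t}$ for
  all $t\ge0$ and $0\le p\le k$;
\item[$(v)$] $\|f_N(t)-m\|_{H^k}\le C\,e^{-\kappa t}$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $h=f-m$ and $h_N=f_N-m$. Since $\LL$ preserves $\PP_N$, the function
$h_N$ solves \eqref{eqh} with $\Pi=\PN$ on its maximal interval of
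existence. The error $w=f_N-f$ has mean zero and satisfies
\[
\partial_tw=m\LL w+\PN\big[Q(w,h)+Q(h,w)+Q(w,w)\big]-(I-\PN)Q(h,h).
\]
On functions of mean zero, $e^{tm\LL}$ has norm at most $e^{-\kappa t}$
in $L^2$. Moreover $\|(I-\PN)g\|_{L^2}\le N^{-k}\|g\|_{H^k}$. Put
$W(t)=e^{\kappa t}\|w(t)\|_{L^2}$. Duhamel's formula,
Lemma~\ref{lem:bil} and Proposition~\ref{prop:decay} give
\begin{align*}
W(t)&\le MN^{-k}+C\int_0^te^{\kappa\tau}
\Big[\big(\|h\|_{L^2}+\|w\|_{L^2}\big)\|w\|_{L^2}
+N^{-k}\|h\|_{H^k}^2\Big]\,d\tau\\
&\le C'N^{-k}+C'\int_0^te^{-\kappa\tau}\,(1+W)\,W\,d\tau .
\end{align*}
As long as $W\le1$, Gronwall's lemma yields $W\le C''N^{-k}$, with
$C''=C'e^{2C'/\kappa}$. Take $N_0=\lceil(2C'')^{1/k}\rceil$. For
$N\ge N_0$ this bound is at most $1/2$, so $W$ never reaches $1$. As
$\PP_N$ has finite dimension, $f_N$ is global. We have proved $(i)$, and
$(iv)$ for $p=0$.

It follows that $\int_0^\infty\|h_N\|_{L^2}\,dt\le(C_*+1)/\kappa$. Then
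\eqref{Ek} gives $(v)$, hence $(ii)$. With Proposition~\ref{prop:decay}
we get $(iv)$ for $p=k$, and then for all $p$ by interpolation. Finally
$(iii)$ follows by Sobolev embedding from $(v)$, and from $(iv)$ with
$d/2<p<k$, since $f_N^-\le|f_N-f|$.
\end{proof}

\Remark The spectral method also fits Theorem~\ref{th:main}, with
$\var=1/N$ and $P_\var(g)=(\PN-I)Q(g-\bar g,g-\bar g)$. For data of mean
$m$ the perturbed equation is then \eqref{eqh} with $\Pi=\PN$, which
reduces to \eqref{spec} on $\PP_N$. Conditions (P0)--(P4) follow from
Lemma~\ref{lem:bil}. If $\|h(0)\|_{L^2}<\kappa/(4\Lambda)$, then
\eqref{E0} and a continuity argument give
$\|h(t)\|_{L^2}\le\|h(0)\|_{L^2}\,e^{-\kappa t/2}$. Estimate \eqref{Ek},
at the indices $s$ and $k$, then gives (S$_s$) for every $s\in[0,k]$.

\end{document}
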